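\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\tor{\mathbb T}
\def\eps{\varepsilon}\def\p{\partial}
\def\i{{\rm i}}\def\e{{\rm e}}\def\Re{{\rm Re}\,}
\def\D{\mathsf D}\def\Op{{\rm Op}}\def\supp{{\rm supp}\,}
\def\cF{\mathcal F}\def\cN{\mathcal N}\def\cU{\mathcal U}
\def\cW{\mathcal W}\def\cJ{\mathcal J}\def\cG{\mathcal G}\def\cR{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Quantum fields on acoustic space-times]{Derivation of quantum field theory on acoustic space-times from the many-body Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the quantum field on Unruh's acoustic space-time from the dynamics of $N$ bosons with a mean-field interaction. The gas starts in its ground state and is driven into an arbitrary smooth irrotational flow, which may be supersonic. We let the healing length $\eps$ tend to zero, with $N$ as small as a power of $\eps^{-1}$. Each multi-time correlation function of the density then converges to that of the massless scalar field of the acoustic metric in a Hadamard state.

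We also show that the microlocal spectrum condition holds before the limit, uniformly down to the healing length and below it. As an application we obtain the Hawking temperature of a sonic black hole and the density correlations across its horizon.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Acoustic space-times}
Unruh \cite{U} observed that sound in an irrotational flow obeys the wave equation of a Lorentzian metric. He predicted that quantized sound behaves as a quantum field on this space-time, so that a sonic horizon emits Hawking radiation. Bose--Einstein condensates are the main realization of this idea \cite{GACZ,BLV}. Their density correlations carry a signature of the Hawking effect \cite{BFFRC}, and have been used to observe analogues of Hawking radiation and of cosmological particle creation \cite{MGKS,Vi}.

The usual derivation replaces the many-body Hamiltonian by a quadratic one and then drops the quantum pressure. To our knowledge it has remained formal on curved backgrounds. A proof must control fluctuations of relative size $(\eps/N)^{1/2}$ around a non-stationary flow, for microscopic times of order $\eps^{-1}$. There is also the question of short distances. Predictions such as Hawking's rest on the Hadamard condition, which concerns arbitrarily small scales, whereas the acoustic description fails at the healing length (compare \cite{J}).

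The closest rigorous results are the following.
\begin{enumerate}
\item[(i)] For fixed $\eps$, Bogoliubov theory describes the fluctuations as $N\to\infty$ \cite{He,GV,BKS,LNS,BPPS}, even in the Gross--Pitaevskii regime \cite{COS}. No Lorentzian geometry appears in this limit.
\item[(ii)] In large volume, the excitation spectrum of the uniform gas is derived in \cite{DN}, which extends \cite{S}. Sound waves on a uniform background are derived in \cite{DFPP,PPS}. The Bogoliubov approximation of \cite{PPS} has an error bound exponential in the microscopic time. On our time scale it would require $N\geq \e^{C/\eps}$.
\item[(iii)] The compressible Euler equations are derived from $N$-body dynamics in \cite{CSWZ,CSZ}. These results concern the mean density and current and do not resolve the fluctuations.
\item[(iv)] The hydrodynamic and linear wave limits of the one-body equation are studied in \cite{Gr,CR,BDS}.
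\end{enumerate}

We give a derivation in every dimension, for every smooth irrotational flow of positive density on the torus. Theorem \ref{thm1} identifies the limit of all density correlations. Theorem \ref{thm2} treats all wavelengths at once. Theorem \ref{thm3} deduces the Hawking effect for a class of transonic flows.

There are two restrictions. The interaction is of mean-field type, so we do not treat the dilute gas or the thermodynamic limit at fixed density. Also, the macroscopic time interval is arbitrary but fixed, so in the Hawking effect the late-time limit is taken last.

\subsection{Methods}
The argument has three parts.
\begin{enumerate}
\item In density and phase variables, the linearized Hartree equation is stable uniformly in $\eps$, in Sobolev norms of every real order. The underlying energy is the one used in \cite{CR}. It follows that the Bogoliubov dynamics creates only polynomially many particles in $\eps^{-1}$.
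\item We split this equation into positive and negative frequencies by solving an operator Riccati equation modulo smoothing terms. For the Klein--Gordon equation this technique is due to Junker \cite{Ju} and to G\'erard and Wrochna \cite{GW}. Here it is carried out in a calculus which is uniform across the passage from linear to quadratic dispersion.
\item We compare the many-body and Bogoliubov dynamics by Hepp's method \cite{He,GV}, with a projection on fixed particle number as in \cite{RS} and an iterated Duhamel formula as in \cite{BPPS}. The bounds from (1) replace the usual Gronwall argument. This is why a polynomial $N$ suffices.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{s2} describes the model and states the main results. Section \ref{s3} fixes the symbolic calculus. Sections \ref{s4} and \ref{s5} deal with the linearized equation, and Section \ref{s6} with the $N$-body problem. The sonic black hole is treated in Section \ref{s7}. Three longer proofs are deferred to Appendix \ref{app}.

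\section{The Bose gas and its acoustic space-time}\label{s2}

\subsection{Notation}
Let $\tor=\rr^d/\zz^d$ with $d\geq1$, and $M=[0,T]\times\tor$. Momenta belong to $2\pi\zz^d$, and $\sum'_p$ is the sum over $p\neq0$. We set $D_x=-\i\nabla$ and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. The scalar product $(\cdot|\cdot)$ is anti-linear in its first argument. We write $a\simeq b$ if $C^{-1}b\leq a\leq Cb$.

The parameters are $N$ and $0<\ell\leq\eps\leq\eps_0$, with $\eps_0$ small. Constants may depend on the data in (H1)--(H3) below, but not on $N,\eps,\ell$.

\subsection{The Bose gas}
We assume:
\begin{enumerate}
\item[(H1)] $w\in\mathcal S(\rr^d)$ is real and even, with $\hat w\geq0$ and $\hat w(0)=1$.
\item[(H2)] $\rho,\theta,\gamma,V\in C^\infty(M;\rr)$, $\rho,\gamma>0$, and with $v=\nabla\theta$,
\begin{equation}\label{euler}
\p_t\rho+\nabla\cdot(\rho v)=0,\qquad \p_t\theta+\tfrac12|v|^2+V+\gamma^2\rho=0 .
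\end{equation}
\item[(H3)] For some $t_0>0$ one has $\rho=\gamma=1$, $\theta=0$, $V=-1$ for $t\leq t_0$.
\end{enumerate}
Let $W_t=\gamma\,\hat w(\ell D_x)\,\gamma$. Its kernel is
\[
w_t(x,y)=\gamma(t,x)\gamma(t,y)\sum_{m\in\zz^d}\ell^{-d}w\big((x-y+m)/\ell\big).
\]
On $L^2_{\rm sym}(\tor^N)$ we consider
\[
H_N(t)=\sum_{j=1}^N\Big(-\frac{\eps^2}{2}\Delta_j+V(t,x_j)\Big)+\frac1N\sum_{i<j}w_t(x_i,x_j),
\]
and the propagator $U_N(t)$ of $\i\eps\p_t\Psi=H_N(t)\Psi$, with $U_N(0)=1$. The function $\gamma$ models a tunable coupling, and $\gamma\equiv1$ is allowed. For $\ell=\eps$, rescaling by $\eps^{-1}$ gives the large-volume model of \cite{DN,PPS} with slowly varying external fields.

Let $\Psi_N$ be a normalized ground state of $H_N(0)$. The density and its fluctuation are
\[
\rho_N(t,f)=U_N(t)^*\sum_jf(x_j)\,U_N(t),\qquad
n_N(t,f)=\frac{\rho_N(t,f)-(\Psi_N|\rho_N(t,f)\Psi_N)}{\sqrt{\eps N}} .
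\]

\subsection{The acoustic field}\label{s2.3}
The speed of sound is $c=\gamma\sqrt\rho$. Set
\[
\D=\p_t+v\cdot\nabla,\qquad \D'u=\p_tu+\nabla\cdot(vu),\qquad A=-\nabla\cdot\rho\nabla .
\]
The acoustic wave equation is
\begin{equation}\label{wave}
\D'\gamma^{-2}\D\chi+A\chi=0 .
\end{equation}
For $d\geq2$ this is $\Box_g\chi=0$ for the globally hyperbolic metric
\[
g=(\rho/c)^{2/(d-1)}\big(-c^2dt^2+|dx-v\,dt|^2\big).
\]
For $d=1$ it is normally hyperbolic for the metric in parentheses. The density perturbation associated with $\chi$ is $n=-\gamma^{-2}\D\chi$.

For $p\neq0$, let $\chi_p^0$ be the solution of \eqref{wave} equal to $(2|p|)^{-1/2}\e^{\i(p\cdot x-|p|t)}$ for $t\leq t_0$. Then $\sum'_p\chi^0_p\otimes\overline{\chi^0_p}$ is the two-point function of the in-vacuum without its zero mode. Putting the zero mode in a pure Gaussian state adds a smooth function. The resulting pure quasi-free state is Hadamard on $M$, since it is so for $t\leq t_0$ and this property propagates \cite{FSW,Ra}.

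With $n_p^0=-\gamma^{-2}\D\chi^0_p$, we set
\begin{equation}\label{Lambda}
\Lambda(t,f;t',f')=\sum\nolimits'_p\int f\,n^0_p(t)\,dx\int f'\,\overline{n^0_p(t')}\,dx .
\end{equation}
This is the two-point function of $n$ in the in-vacuum, with the conserved charge $\int n\,dx$ equal to zero.

\begin{remark}
Hypothesis (H3) does not restrict the geometry at later times. Suppose that $c>0$ and $(\rho,\theta)$ are smooth on $[t_1,T]\times\tor$, $t_1>0$, with $\rho>0$, $\int\rho=1$ and $\p_t\rho+\nabla\cdot(\rho\nabla\theta)=0$. Extend $\rho$ and $c$ to positive functions equal to $1$ near $t=0$, keeping $\int\rho=1$. Extend $\theta$ by solving $A\theta=\p_t\rho$, and define $V$ by \eqref{euler}. Then (H2) and (H3) hold.
\end{remark}

\subsection{Main results}
\begin{theorem}\label{thm1}
For each $m\geq1$ there are $\nu=\nu(d,m)$ and $C$ such that, for $N\geq\ell^{-\nu}$, $t_j\in[0,T]$ and $f_j\in H^{d+5}(\tor)$,
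\[
\Big|\big(\Psi_N\big|n_N(t_1,f_1)\cdots n_N(t_m,f_m)\Psi_N\big)-\sum_{\pi}\prod_{\substack{\{i,j\}\in\pi\\ i<j}}\Lambda(t_i,f_i;t_j,f_j)\Big|\leq C\eps^2\prod_j\|f_j\|_{H^{d+5}} .
\]
The sum is over the pairings of $\{1,\dots,m\}$, and is empty for odd $m$.
\end{theorem}

The times need not be ordered. Thus the commutation relations of the field, and with them the acoustic causal structure, are part of the limit.

The second theorem involves the local Bogoliubov dispersion relation
\begin{equation}\label{omega}
\omega(t,x,\xi)=|\xi|\big(c^2\hat w(\ell\xi)+\tfrac14\eps^2|\xi|^2\big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm2}
There is $\nu=\nu(d)$ such that the following holds for $N\geq\ell^{-\nu}$.
\begin{enumerate}
\item Let $F\in C_0^\infty(]0,T[\times\tor)$, $\delta>0$, and let $\eps$ be small enough depending on $\delta$. If $(\tau,\xi)\in\rr\times2\pi\zz^d$ satisfies $|\tau-v\cdot\xi-\omega|\geq\delta\omega$ on $\supp F$, then for every $j$
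\[
\Big\|\int n_N\big(t,F(t,\cdot)\e^{\i(\xi\cdot x-\tau t)}\big)\Psi_N\,dt\Big\|^2\leq C_j(1+|\tau|+|\xi|)^{-j}+CN^{-1/5}.
\]
\item For $f\in C^\infty(\tor)$, uniformly in $t$ and $\xi\in2\pi\zz^d\setminus\{0\}$,
\[
\big\|n_N(t,f\e^{\i\xi\cdot x})\Psi_N\big\|^2=\int|f|^2\,\frac{\rho|\xi|^2}{2\omega}\,dx+O(1).
\]
\end{enumerate}
\end{theorem}

Statement (1) covers all negative comoving frequencies $\tau-v\cdot\xi$. It is the microlocal spectrum condition of \cite{Ra}, with the Bogoliubov dispersion curve in place of the light cone and with constants independent of $\eps$. In (2) one has $\rho|\xi|^2/\omega\simeq\min(|\xi|,\eps^{-1})$. So at all large wave numbers the leading term is the structure factor of the local ground state.

\section{Background on pseudo-differential calculus}\label{s3}
Let $S^{m,r}$ be the space of families $a=a_{\eps,\ell}\in C^\infty(M\times\rr^d)$ such that
\[
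|\p_{t,x}^\alpha\p_\xi^\beta a|\leq C_{\alpha\beta}\jb{\xi}^{m-|\beta|}\jb{\eps\xi}^r .
\]
We set $\Op(a)\e^{\i p\cdot x}=a(t,x,p)\e^{\i p\cdot x}$ and $\Psi^{m,r}=\Op(S^{m,r})$. Note that $\hat w(\ell\xi)\in S^{0,0}$, $\eps\in S^{-1,1}$ and $S^{0,1}\subset S^{1,0}$. The space $\Psi^{-\infty}=\bigcap_m\Psi^{m,r}$ consists of the families whose kernels are bounded in $C^\infty$. We write $\equiv$ for equality modulo $\Psi^{-\infty}$.

The weights $\jb{\xi}^m\jb{\eps\xi}^r$ are temperate for $dx^2+\jb{\xi}^{-2}d\xi^2$, with constants independent of $\eps$. Hence the calculus of \cite[Chap.~18]{Ho} applies uniformly, and gives the following.
\begin{enumerate}
\item If $a\in S^{m,r}$ and $b\in S^{m',r'}$, then
\[
\Op(a)\Op(b)-\Op(ab)\in\Psi^{m+m'-1,r+r'},\qquad \Op(a)^*-\Op(\bar a)\in\Psi^{m-1,r}.
\]
\item Elements of $\Psi^{0,0}$ are uniformly bounded on each $H^s(\tor)$.
\item Asymptotic sums exist. If $|a|\simeq\jb{\xi}^m\jb{\eps\xi}^r$ for large $|\xi|$, then $\Op(a)$ has a parametrix in $\Psi^{-m,-r}$.
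\end{enumerate}
Taylor's formula also gives, for $a\in S^{m,r}$ and $f$ in a bounded subset of $C^\infty(M)$,
\begin{equation}\label{wkb}
\e^{-\i\xi\cdot x}\Op(a)(f\e^{\i\xi\cdot x})=\sum_{|\alpha|<J}\frac{1}{\alpha!}\p_\xi^\alpha a\,D_x^\alpha f+O\big(\jb{\xi}^{m-J}\jb{\eps\xi}^r\big)\quad\hbox{in }C^\infty(M).
\end{equation}

\section{The Bogoliubov equation}\label{s4}

\subsection{Energy estimates}
In this subsection $(\rho,v)$ is any family of coefficients bounded in $C^\infty(M)$, with $\rho$ bounded away from zero. The case $\eps=\ell=0$ is allowed. Set
\[
K=W_t+\frac{\eps^2}{4}\rho^{-1}A\rho^{-1}\in\Psi^{0,2}.
\]
Its principal symbol is $k=\gamma^2\hat w(\ell\xi)+\eps^2|\xi|^2/(4\rho)$. Since $\ell\leq\eps$, we have $k\simeq\jb{\eps\xi}^2$. For $Y=(n,\chi)$ we consider the system
\begin{equation}\label{sys}
\D'n=A\chi,\qquad \D\chi=-Kn,
\end{equation}
also written $\p_tY=\cG Y$. For $\eps=\ell=0$ it reduces to \eqref{wave}. Set
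\[
\|Y\|_s^2=\|\jb{\eps D_x}n\|_{H^s}^2+\|\chi\|_{H^{s+1}}^2 .
\]

\begin{lemma}\label{energy}
If $\p_tY=\cG Y+F$, then for $s\in\rr$ and $t,t'\in[0,T]$,
\[
\|Y(t)\|_s\leq C_s\Big(\|Y(t')\|_s+\Big|\int_{t'}^t\|F(r)\|_s\,dr\Big|\Big).
\]
\end{lemma}
See Subsect.~\ref{A1} for the proof. For real $Y$ we also use the complex variable
\begin{equation}\label{z}
z=\eps^{1/2}\frac{n}{2\rho}+\i\eps^{-1/2}\chi .
\end{equation}
It satisfies
\begin{equation}\label{znorm}
C^{-1}\eps^{1/2}\|z\|_{H^{s+1}}\leq\|Y\|_s\leq C\eps^{-1/2}\|z\|_{H^{s+1}} .
\end{equation}

\subsection{The condensate}
Let $\varphi$ be the solution of the Hartree equation
\[
\i\eps\p_t\varphi=h_t\varphi,\qquad h_t=-\tfrac{\eps^2}{2}\Delta+V+(W_t|\varphi|^2),\qquad \varphi(0)=1 .
\]
By (H3), $\varphi=1$ for $t\leq t_0$.

\begin{proposition}\label{hartree}
One has $\varphi=\sqrt{\rho_\eps}\,\e^{\i\theta_\eps/\eps}$, with $(\rho_\eps,\theta_\eps)=(\rho,\theta)+O(\eps^2)$ in $C^\infty(M)$. The substitution $u=\varphi z$, with $z$ as in \eqref{z}, transforms the linearized equation
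\begin{equation}\label{lin}
\i\eps\p_tu=h_tu+2\varphi\,W_t\Re(\bar\varphi u)
\end{equation}
into \eqref{sys}. Here \eqref{sys} and \eqref{z} are taken with the coefficients $(\rho_\eps,\nabla\theta_\eps)$.
\end{proposition}
We prove this in Subsect.~\ref{A2}. From here to the end of Section \ref{s5}, the objects $\rho,v,\D,\D',A,K,k,\omega$ are built from $(\rho_\eps,\theta_\eps)$.

\begin{lemma}\label{HS}
Let $\Theta(t,s)$ be the real-linear propagator of \eqref{lin} on $L^2(\tor)$, and $\Theta_{\rm a}(t,s)$ its anti-linear part. Then $\|\Theta_{\rm a}(t,s)\|_{\rm HS}\leq C\eps^{-2}\ell^{-d/2}$.
\end{lemma}
\begin{proof}
Lemma \ref{energy} and \eqref{znorm}, at Sobolev index $-1$, give $\|\Theta\|\leq C\eps^{-1}$. Let $U_h$ be the unitary, complex-linear propagator of $h_t$. Then
\[
(\Theta-U_h)(t,s)u=-\frac{2\i}{\eps}\int_s^tU_h(t,r)\,\varphi W_r\Re\big(\bar\varphi\,\Theta(r,s)u\big)\,dr .
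\]
Now use $\|W_r\|_{\rm HS}\leq C\ell^{-d/2}$.
\end{proof}

\subsection{Modes and their hydrodynamic limit}
For $|\xi|\geq1$ set
\[
\zeta=\omega/k=\rho|\xi|^2/\omega\simeq\jb{\xi}/\jb{\eps\xi},
\]
and extend $\zeta$ to an element of $S^{1,-1}$ which is independent of $(t,x)$ for $t\leq t_0$. Let $\omega_p,\zeta_p$ be the values at $t=0$, $\xi=p$. For $p\neq0$, let $Y_p=(n_p,\chi_p)$ be the solution of \eqref{sys} with
\[
Y_p(0)=(2\zeta_p)^{-1/2}(\i\zeta_p,1)\,\e^{\i p\cdot x}.
\]
There are also two zero modes: the constant solution $(0,1)$, and the solution $(n_*,\chi_*)$ with data $(1,0)$. Both are bounded in $C^\infty(M)$. Since $\int n\,dx$ is conserved, $\int n_p=0$ and $\int n_*=1$.

We have $\|Y_p(0)\|_s\leq C\jb{p}^{s+1}$, and the entries of $\cG$ are in $\Psi^{2,0}$. So Lemma \ref{energy} gives
\begin{equation}\label{modes}
\|\p_t^jY_p(t)\|_{H^{s-2j}}\leq C_{s,j}\jb{p}^{s+1},\qquad s\in\rr,\ j\geq0 .
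\end{equation}
The flow of \eqref{sys} preserves $\int(n\chi'-\chi n')\,dx$, and the $Y_p,\overline{Y_p}$ together with the zero modes form a symplectic basis. Hence at each fixed time, as operator kernels,
\begin{equation}\label{ccr}
\sum\nolimits_p'(n_p\otimes\bar\chi_p-\bar n_p\otimes\chi_p)\equiv\i,\qquad
\sum\nolimits_p'(\chi_p\otimes\bar\chi_p-\bar\chi_p\otimes\chi_p)\equiv0 .
\end{equation}
Define $\Lambda_\eps$ by \eqref{Lambda}, with $n_p$ in place of $n_p^0$.

\begin{proposition}\label{limit}
$|(\Lambda_\eps-\Lambda)(t,f;t',f')|\leq C\eps^2\|f\|_{H^{d+5}}\|f'\|_{H^{d+5}}$.
\end{proposition}
\begin{proof}
The modes $Y^0_p=(n_p^0,\chi_p^0)$ also satisfy \eqref{modes}. By Proposition \ref{hartree} and the bound $|\hat w(\ell\xi)-1|\leq C\eps^2|\xi|^2$,
\[
\|(\p_t-\cG)Y_p^0\|_s\leq C\eps^2\|Y^0_p\|_{H^{s+3}}\leq C\eps^2\jb{p}^{s+4}.
\]
At $t=0$ we have $\zeta_p=|p|k^{-1/2}$, with $k\geq C^{-1}$ and $|k-1|\leq C\eps^2|p|^2$. So the same bound holds for $\|Y_p(0)-Y^0_p(0)\|_s$. Lemma \ref{energy} with $s=-d-5$ gives
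\[
\|n_p(t)-n_p^0(t)\|_{H^{-d-5}}\leq C\eps^2\jb{p}^{-d-1}.
\]
We sum over $p$, using \eqref{modes}.
\end{proof}

\section{The uniform microlocal spectrum condition}\label{s5}

\subsection{Factorization}
For $Z\in\Psi^{m,r}$, the operator $\dot Z=\D'Z-Z\D$ contains no time derivative and belongs to $\Psi^{m,r}$. Set
\[
\cR(Z)=\i\dot Z+ZKZ-A .
\]
Since $\D^*=-\D'$, we have $\cR(-Z^*)=\cR(Z)^*$.

\begin{lemma}\label{riccati}
There is $Z\in\Op(\zeta)+\Psi^{0,-1}$ such that $\cR(Z)\equiv0$ and $Z(0)\e^{\i p\cdot x}=\zeta_p\e^{\i p\cdot x}$ for $p\neq0$.
\end{lemma}
\begin{proof}
Let $Z_0=\Op(\zeta)$. Since $k\zeta^2=\rho|\xi|^2$, we have $\cR(Z_0)\in\Psi^{1,0}$. Suppose that $Z_j-Z_0\in\Psi^{0,-1}$ and $\cR(Z_j)=\Op(r_j)\in\Psi^{1-j,0}$. Let $\psi(\xi)$ be smooth, equal to $0$ for $|\xi|\leq1$ and to $1$ for $|\xi|\geq2$. Set
\[
B=-\Op\big(\psi r_j/(2\omega)\big)\in\Psi^{-j,-1},\qquad Z_{j+1}=Z_j+B .
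\]
Then $Z_jKB+BKZ_j=-\Op(r_j)$ modulo $\Psi^{-j,0}$, while $BKB$ and $\dot B$ belong to $\Psi^{-j,0}$. Hence $\cR(Z_{j+1})\in\Psi^{-j,0}$. Let $Z$ be an asymptotic sum.

For $t\leq t_0$ all coefficients are constant and $r_0=0$ for $|\xi|\geq1$. So all the corrections vanish there.
\end{proof}

We call a family $(g_p)$ \emph{negligible} if $\jb{p}^jg_p$ is bounded in $C^\infty(M)$ for every $j$. Pseudo-differential operators preserve negligible families. By \eqref{modes}, smoothing operators map $(Y_p)$ to negligible families.

\begin{proposition}\label{pos}
The families $n_p-\i Z\chi_p$ and $(\D+\i KZ)\chi_p$ are negligible.
\end{proposition}
\begin{proof}
If $(n,\chi)$ solves \eqref{sys}, direct computation gives
\begin{align*}
(\D'-\i ZK)(n-\i Z\chi)&=-\cR(Z)\chi,\\
(\D'+\i Z^*K)(n+\i Z^*\chi)&=-\cR(Z)^*\chi .
\end{align*}
Thus $Q=\left(\begin{smallmatrix}1&-\i Z\\1&\i Z^*\end{smallmatrix}\right)$ satisfies $\p_tQ+Q\cG\equiv\cG_{\rm d}Q$, with $\cG_{\rm d}$ diagonal. Since $Z+Z^*$ is elliptic in $\Psi^{1,-1}$, $Q$ has a two-sided parametrix $Q'$. The operator $\Pi=Q'\,{\rm diag}(1,0)\,Q$ then satisfies $\p_t\Pi\equiv[\cG,\Pi]$. So $(\p_t-\cG)\Pi Y_p$ is negligible.

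By Lemma \ref{riccati}, $\Pi Y_p(0)=0$. Lemma \ref{energy} now shows that $\Pi Y_p$ is negligible, the time derivatives being controlled by the equation. The first component of $Q\Pi Y_p$ is $n_p-\i Z\chi_p$, up to a negligible family. Finally $(\D+\i KZ)\chi_p=-K(n_p-\i Z\chi_p)$.
\end{proof}

\subsection{Structure factors}
\begin{proposition}\label{msc}
Let $F\in C_0^\infty(]0,T[\times\tor)$ and $\phi=\xi\cdot x-\tau t$. Suppose that $\sigma=\tau-v\cdot\xi-\omega$ satisfies $|\sigma|\geq\delta\omega$ on $\supp F$. Then for every $j$
\[
\sum\nolimits'_p\big|(F\e^{\i\phi}|n_p)_{L^2(M)}\big|^2\leq C_j(1+|\tau|+|\xi|)^{-j}.
\]
\end{proposition}
\begin{proof}
Suppose first that $|\tau|\geq\jb{\xi}^4$. We integrate by parts $j$ times in $t$ and use \eqref{modes} with $s=-d-2$:
\[
|(F\e^{\i\phi}|n_p)|\leq C_j|\tau|^{-j}\jb{\xi}^{d+2+2j}\jb{p}^{-d-1}.
\]
This is sufficient. The case $\xi=0$, $|\tau|\leq1$ follows from \eqref{modes}. It remains to prove a bound $O(\jb{\xi}^{-\infty})$ for $\xi\neq0$.

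Let $L=\D+\i KZ$, so that $L^*=-\D'-\i Z^*K$. Fix $J$. By \eqref{wkb}, for $a$ bounded in $C^\infty(M)$,
\begin{align*}
\e^{-\i\phi}L^*(a\e^{\i\phi})&=(\i\sigma+L_1)a+O(\jb{\xi}^{-J}),\\
\e^{-\i\phi}Z^*(F\e^{\i\phi})&=F_1+O(\jb{\xi}^{-J})
\end{align*}
in $C^\infty(M)$. Here $L_1$ is a differential operator whose coefficients are $O(\jb{\eps\xi})$ in $C^\infty$. The function $F_1$ is $O(\jb{\xi})$ in $C^\infty$ and is supported in $\supp F$.

On $\supp F$ we have $|\sigma|\geq C^{-1}\jb{\xi}\jb{\eps\xi}$, while all $(t,x)$-derivatives of $\sigma$ of positive order are $O(\jb{\xi}\jb{\eps\xi})$. So $\sigma^{-1}$ and its derivatives are $O(\jb{\xi}^{-1}\jb{\eps\xi}^{-1})$ there. Therefore
\[
a=\sum_{j=0}^J\big(-(\i\sigma)^{-1}L_1\big)^j(\i\sigma)^{-1}F_1
\]
is bounded in $C^\infty$, is supported in $\supp F$, and satisfies
\[
Z^*(F\e^{\i\phi})=L^*(a\e^{\i\phi})+r\e^{\i\phi},\qquad r=O(\jb{\xi}^{-J})\hbox{ in }C^\infty(M).
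\]
It follows that
\[
(F\e^{\i\phi}|n_p)=(F\e^{\i\phi}|n_p-\i Z\chi_p)+\i(a\e^{\i\phi}|L\chi_p)+\i(r\e^{\i\phi}|\chi_p).
\]
The first two terms are $O(\jb{\xi}^{-\infty}\jb{p}^{-\infty})$ by Proposition \ref{pos}. The third is $O(\jb{\xi}^{d+2-J}\jb{p}^{-d-1})$ by \eqref{modes}, and $J$ is arbitrary.
\end{proof}

\begin{proposition}\label{static}
At each time, $\sum'_pn_p\otimes\bar n_p$ is the kernel of an operator in $\Op(\zeta/2)+\Psi^{0,-1}$, with uniform bounds.
\end{proposition}
\begin{proof}
Let $G$ have kernel $\sum'_p\chi_p\otimes\bar\chi_p$. If $(g_p)$ is negligible, then $\sum_p'g_p\otimes\bar\chi_p\equiv0$ by \eqref{modes}. In particular, $RG\equiv 0$ for $R\in\Psi^{-\infty}$.

Proposition \ref{pos} and \eqref{ccr} give $ZG+\bar Z\bar G\equiv1$ and $\bar G\equiv G$, where the bar denotes complex conjugation of kernels. Since $\zeta$ is real and even for $|\xi|\geq 1$, $Z+\bar Z$ is elliptic with principal symbol $2\zeta$. So $G$ is a parametrix of $Z+\bar Z$. The operator in the statement is $ZGZ^*$ modulo $\Psi^{-\infty}$, and its principal symbol is $\zeta/2$.
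\end{proof}

\section{The many-body problem}\label{s6}

\subsection{Notation}
Let $\cF$ be the bosonic Fock space over $L^2(\tor)$, $\cN$ its number operator, and $\cF_\infty=\bigcap_j{\rm Dom}\,\cN^j$. We denote by $a_p$ the annihilation operator of $\e^{\i p\cdot x}$, and by $\cF_+\subset\cF$ the subspace where the mode $p=0$ is empty.

A family of operators $B$ on $\cF_\infty$ is \emph{tame} if for every $j$ there are $\mu,j',C$ such that
\[
\|(\cN+1)^jB\Phi\|\leq C\ell^{-\mu}\|(\cN+1)^{j'}\Phi\| .
\]
A family of vectors is tame if $\|(\cN+1)^j\Phi\|\leq C\ell^{-\mu}$ for every $j$, with $\mu,C$ depending on $j$. Products of tame operators are tame. Below, $\mu$ is an exponent which may change from line to line. It depends only on $d$ and on the indices $j,m$ involved.

Suppose that a unitary $\cU$ implements a symplectic map with anti-linear part $\Theta_{\rm a}$. Then
\begin{equation}\label{bogmom}
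\|(\cN+1)^j\cU\Phi\|\leq C_j(1+\|\Theta_{\rm a}\|_{\rm HS}^2)^j\|(\cN+1)^j\Phi\|,
\end{equation}
see e.g.\ \cite{BPPS}. Indeed $\cU^*\cN\cU$ is quadratic. It changes the particle number by at most two, and is bounded relative to $\cN+1$ with constant $C(1+\|\Theta_{\rm a}\|^2_{\rm HS})$.

\subsection{The ground state}
Removing the particles of zero momentum identifies $L^2_{\rm sym}(\tor^N)$ with $\cF_+^{\leq N}={\bf 1}(\cN\leq N)\cF_+$. We use this identification to regard $\Psi_N$ as a vector of $\cF_+$.

Define operators $b_p$, $p\neq0$, by expanding the fields at time zero:
\begin{equation}\label{bp}
\Big(\eps^{-1/2}(a_x+a_x^*),\ \frac{\eps^{1/2}}{2\i}(a_x-a_x^*)\Big)=\sum\nolimits_p'\big(Y_p(0,x)b_p+\overline{Y_p(0,x)}\,b_p^*\big)+\hbox{zero modes}.
\end{equation}
This is the usual Bogoliubov transformation. With $H_{\rm kin}=d\Gamma(-\eps^2\Delta/2)$ and $B_p=a_p+a_{-p}^*$, one has on $\cF_+$
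\begin{equation}\label{HB}
H_B:=H_{\rm kin}+\tfrac12\sum\nolimits'_p\hat w(\ell p)B_p^*B_p=E_B+\eps\sum\nolimits_p'\omega_p\,b_p^*b_p .
\end{equation}
Let $\Phi_B\in\cF_+$ be the normalized vacuum of the $b_p$.

\begin{proposition}\label{ground}
The families $\Psi_N$ and $\Phi_B$ are tame. If $N\geq\ell^{-\nu}$ with $\nu$ large enough, then $\|\Psi_N-\Phi_B\|\leq C\ell^{-\mu}N^{-1/4}$ for a suitable choice of phase.
\end{proposition}
For $\ell=\eps$, estimates of this kind are in \cite{DN}. Subsect.~\ref{A3} contains a proof along the lines of \cite{S,DN}.

\subsection{Fluctuation dynamics}
We extend $H_N(t)$ to $\cF$, keeping the coupling constant $1/N$ in every sector, and denote its propagator by $U(t,s)$. Let $\cW_t$ be the Weyl operator with $\cW_t^*a_x\cW_t=a_x+\sqrt N\varphi(t,x)$.

The Hartree equation cancels the linear terms in the generator of $\cW_t^*U(t,s)\cW_s$. After multiplication by a phase, this propagator becomes $\cU(t,s)$, generated by $\eps^{-1}(\mathbb H(t)+R(t))$, where
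\begin{align*}
\mathbb H&=d\Gamma(h_t)+\iint w_t\,\varphi(x)\bar\varphi(y)a_x^*a_y+\frac12\iint w_t\big(\varphi(x)\varphi(y)a_x^*a_y^*+{\rm h.c.}\big),\\
R&=\frac1{\sqrt N}\iint w_t\,a_x^*\big(\varphi(y)a_y^*+\bar\varphi(y)a_y\big)a_x+\frac1{2N}\iint w_t\,a_x^*a_y^*a_ya_x .
\end{align*}
This is Hepp's expansion \cite{He,GV}. Let $\cU_B(t,s)$ be the propagator generated by $\eps^{-1}\mathbb H(t)$. Its Heisenberg equation is \eqref{lin}, so it implements $\Theta(t,s)$.

\begin{lemma}\label{dyson}
$\cU_B(t,s)$ and $\sqrt N\,(\cU(t,s)-\cU_B(t,s))$ are tame.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{HS} and \eqref{bogmom}. Since $|w_t|\leq C\ell^{-d}$, the family $\sqrt NR$ is tame. Since $U$ commutes with $\cN$, and $\cW_t$ shifts $a_x$ by a function of norm $\sqrt N$, we also have the crude bound
\begin{equation}\label{crude}
\|(\cN+1)^j\cU\Phi\|\leq C_jN^{2j}\|(\cN+1)^j\Phi\| .
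\end{equation}
On $\cF_\infty$ we have Duhamel's formula
\[
\cU(t,s)-\cU_B(t,s)=-\frac\i\eps\int_s^t\cU(t,r)R(r)\cU_B(r,s)\,dr .
\]
To justify it, pass to the interaction picture with respect to $H_{\rm kin}$, which commutes with $\cN$. All generators then map $\cF_\infty$ to itself, strongly continuously in time.

Given $j$, iterate this formula until $4j+1$ factors $R$ appear. The terms which do not contain $\cU$ are $N^{-1/2}$ times tame. The last term is an integral of $\cU$ times $N^{-2j-1/2}$ times a tame operator. It is controlled by \eqref{crude}.
\end{proof}

For real $f\in L^\infty(\tor)$ set
\begin{align*}
B(t,f)&=\eps^{-1/2}\big(a^*(f\varphi(t))+a(f\varphi(t))\big),\\
\hat n(t,f)&=\cU_B(0,t)\,B(t,f)\,\cU_B(t,0),\\
\tilde n(t,f)&=\cU(0,t)\big(B(t,f)+(\eps N)^{-1/2}d\Gamma(f)\big)\cU(t,0).
\end{align*}
For bounded families of $f$, Lemma \ref{dyson} shows that $\hat n$ and $\sqrt N(\tilde n-\hat n)$ are tame. By Proposition \ref{hartree} and \eqref{bp},
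\begin{equation}\label{expand}
\hat n(t,f)=\sum\nolimits_p'\Big(b_p\int fn_p(t)+{\rm h.c.}\Big)+\eps^{-1/2}(a_0+a_0^*)\int fn_*(t).
\end{equation}

\subsection{Gaussian approximation}
\begin{proposition}\label{gauss}
For each $m$ there is $\nu(d,m)$ such that, for $N\geq\ell^{-\nu}$,
\[
\Big|\Big(\Psi_N\Big|\prod_{j=1}^m n_N(t_j,f_j)\Psi_N\Big)-\sum_\pi\prod_{\substack{\{i,j\}\in\pi\\ i<j}}\Lambda_\eps(t_i,f_i;t_j,f_j)\Big|\leq CN^{-1/5}\prod_j\|f_j\|_\infty .
\]
\end{proposition}
\begin{proof}
We may assume that the $f_j$ are real and that $\|f_j\|_\infty\leq1$.

\emph{Step 1: the zero mode.} We first center at the Hartree density, and set
\[
n_j=(\eps N)^{-1/2}\Big(\rho_N(t_j,f_j)-N\int f_j\rho_\eps(t_j)\Big).
\]
As $\int\rho_\eps=1$, adding a constant to $f_j$ does not change $n_j$. It does not change $\Lambda_\eps$ either. We subtract the bounded constant $\int f_jn_*(t_j)$ from $f_j$. By \eqref{expand}, the operator $\hat n_j=\hat n(t_j,f_j)$ then preserves $\cF_+$. By Wick's theorem, $(\Phi_B|\prod\hat n_j\Phi_B)$ is the sum over pairings in the statement. We write $\tilde n_j=\tilde n(t_j,f_j)$.

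\emph{Step 2: fixed particle number.} Let
\[
\cJ=(\e^{-N}N^N/N!)^{-1/2}\,{\bf 1}(\cN=N)\,\cW_0:\ \cF\to L^2_{\rm sym}(\tor^N).
\]
Stirling's formula gives $\|\cJ\|\leq CN^{1/4}$. The dynamics and the density conserve the particle number, so
\begin{equation}\label{inter}
n_j\cJ=\cJ\tilde n_j\quad\hbox{on }\cF_\infty .
\end{equation}
Identify the range of $\cJ$ with $\cF_+^{\leq N}$. Then $\cJ$ acts on the $q$-particle sector of $\cF_+$ as multiplication by $\alpha_q\geq0$, where
\[
\alpha_q^2=\prod_{i<q}(1-i/N)\ \ (q\leq N),\qquad \alpha_q=0\ \ (q>N).
\]
Thus $0\leq1-\alpha_q^2\leq q^2/N$, and $\alpha_q^2\geq\frac12$ for $q\leq\sqrt N$.

Let $\Xi=\alpha_{\cN}^{-1}{\bf 1}(\cN\leq\sqrt N)\Psi_N\in\cF_+$. By Proposition \ref{ground}, $\Xi$ is tame and
\[
\|\Xi-\Phi_B\|\leq C\ell^{-\mu}N^{-1/4},\qquad \|\cJ\Xi-\Psi_N\|\leq C\ell^{-\mu}N^{-(m+1)/2}.
\]

\emph{Step 3: comparison.} Write $\approx$ for equality up to $O(\ell^{-\mu}N^{-1/4})$. Then
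\begin{align*}
(\Psi_N|\textstyle\prod n_j\Psi_N)&\approx(\cJ\Xi|\cJ\textstyle\prod\tilde n_j\Xi)
\approx(\cJ\Xi|\cJ\textstyle\prod\hat n_j\Xi)\\
&\approx(\Xi|\textstyle\prod\hat n_j\Xi)\approx(\Phi_B|\textstyle\prod\hat n_j\Phi_B).
\end{align*}
The first step uses \eqref{inter} and $\|n_j\|\leq C(N/\eps)^{1/2}$. The second uses $\|\cJ\Xi\|\leq1$, $\|\cJ\|\leq CN^{1/4}$ and the tameness of $\sqrt N(\tilde n_j-\hat n_j)$. The third uses $\prod\hat n_j\Xi\in\cF_+$ and $1-\alpha_q^2\leq q^2/N$. The last uses the tameness of the $\hat n_j$.

In particular $(\Psi_N|n_j\Psi_N)\approx0$, and all correlations of the $n_j$ of order at most $m$ are $O(\ell^{-\mu})$. So $n_j$ may be replaced by $n_N(t_j,f_j)=n_j-(\Psi_N|n_j\Psi_N)$. Finally we choose $\nu\geq20\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Propositions \ref{gauss} and \ref{limit}, with $\nu\geq10$ so that $N^{-1/5}\leq\eps^2$.
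\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The error in Proposition \ref{gauss} involves only sup norms, so it is uniform in $(\tau,\xi)$. Passing from the Euler to the Hartree coefficients changes $v\cdot\xi+\omega$ by $O(\eps^2\omega)$, and $\zeta$ by $O(\eps^2\zeta)=O(\eps)$. Hence (1) follows from Proposition \ref{msc} with $\delta/2$ in place of $\delta$. Statement (2) follows from Proposition \ref{static} and \eqref{wkb}.
\end{proof}

\section{A sonic black hole}\label{s7}

\subsection{The flow}
Let $R\in C^\infty(\rr/\zz)$ be positive with $\int R=1$. Assume that $R-1$ has exactly two zeros, both simple. An example is $R=1+\frac12\sin2\pi y$. Set $u=-\int R^{-1}$, and let $\eta(t)\in[0,1]$ be smooth, equal to $0$ for $t\leq t_0$ and to $1$ for $t\geq1$, where $0<t_0<1$.

All functions in this section depend only on $t$ and on the first coordinate, which we call $x$. In dimension $d>1$ we thus consider the transversally averaged density. Set
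\[
\rho=1+\eta(t)\big(R(x-ut)-1\big),\qquad \gamma=\sqrt\rho .
\]
Let $\theta$ be the solution of $A\theta=\p_t\rho$ with mean zero, and define $V$ by \eqref{euler}. Then (H2) and (H3) hold for every $T$, and $c=\rho$. It is familiar in the physics literature that a constant ratio $\rho/c$ removes backscattering.

For $t\geq1$ the flow is stationary in the coordinate $y=x-ut$, with velocity $1/R$ and sound speed $R$. Upstream sound has velocity $b=1/R-R$. Let $y_0$ be the zero of $b$ at which $\kappa=b'(y_0)>0$. This is a black hole horizon with surface gravity $\kappa$.

Let $I\subset\rr$ be the interval of length one which contains $y_0$ and whose ends lie over the other zero of $b$. The function
\[
X_0(y)=(y-y_0)\exp\int_{y_0}^y\Big(\frac{\kappa}{b(r)}-\frac1{r-y_0}\Big)dr
\]
is an increasing diffeomorphism from $I$ onto $\rr$, and $bX_0'=\kappa X_0$. We set $X(t,y)=\e^{-\kappa t}X_0(y)$.

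\subsection{The Hawking effect}
\begin{theorem}\label{thm3}
For this flow, the limit $\Lambda$ of the $N$-body density correlation is a sum $\Lambda_++\Lambda_-$ of downstream and upstream contributions. In the coordinates $(t,y)$, for $t,t'\geq1$:
\begin{enumerate}
\item $\Lambda_+(t+s,y;t'+s,y')$ is periodic in $s\geq0$;
\item as $s\to+\infty$, $\Lambda_-(t+s,y;t'+s,y')$ converges in $\mathcal D'(I\times I)$ to
\[
\Lambda_{\rm H}=-\frac1{4\pi}\,\frac{\p_yX(t,y)\,\p_{y'}X(t',y')}{\big(X(t,y)-X(t',y')-\i0\big)^2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We use the classical ray-tracing argument. Let $U_\pm$ solve
\[
(\p_t+(v\pm\rho)\p_x)U_\pm=0,\qquad U_\pm(0,x)=x .
\]
If $\chi$ is a function of $U_\pm$, then $\D\chi=\mp\rho\,\p_x\chi$. So $n=\pm\p_x\chi$ and
\[
\D'n=\pm\p_x\D\chi=A\chi,
\]
that is, $\chi$ solves \eqref{wave}. The modes which contribute to \eqref{Lambda} are therefore $(2q)^{-1/2}\e^{\pm\i qU_\pm}$, with $q=2\pi,4\pi,\dots$. Summing over $q$ gives $\Lambda=\Lambda_++\Lambda_-$, where
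\[
\Lambda_\pm=-\frac1{4\pi}\,\p_x\p_{x'}\log\sin\pi\big(U_\pm(t,x)-U_\pm(t',x')\pm\i0\big).
\]
For $t\geq1$, the function $U_+(t,y)$ decreases by $1$ when $t$ increases by $\int_0^1(R^{-1}+R)^{-1}dy$. This proves (1).

For $t\geq1$ and $y\in I$, both $U_-$ and $X$ are constant along the flow of $\p_t+b\p_y$. Hence $U_-=G(X)$ with $G$ smooth and $G'>0$. Write $X,X'$ for $X(t,y),X(t',y')$. As $s\to+\infty$,
\[
\frac{\sin\pi\big(G(\e^{-\kappa s}X)-G(\e^{-\kappa s}X')\big)}{\pi G'(0)\,\e^{-\kappa s}(X-X')}\to1
\]
locally uniformly on $I\times I$. Taking logarithms and applying $\p_y\p_{y'}$ proves (2).
\end{proof}

To interpret the limit, set $\sigma=\kappa^{-1}\log|X_0|$, so that $\sigma'=1/b$. In the subsonic region $y,y'<y_0$,
\[
\Lambda_{\rm H}=-\frac{\kappa^2}{16\pi\,b(y)b(y')}\,\sinh^{-2}\Big(\frac\kappa2\big(t-t'-\sigma(y)+\sigma(y')-\i0\big)\Big).
\]
This is the two-point function of a chiral field in the KMS state at the Hawking temperature $\kappa/2\pi$. For $y<y_0<y'$ and $t=t'$,
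\[
\Lambda_{\rm H}=\frac{\kappa^2}{16\pi\,b(y)b(y')}\,\cosh^{-2}\Big(\frac\kappa2\big(\sigma(y)-\sigma(y')\big)\Big)<0 .
\]
This is the correlation between Hawking phonons and their partners predicted in \cite{BFFRC}.

\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma \ref{energy}}\label{A1}
For fixed $\eps>0$, the system \eqref{sys} is a Schr\"odinger equation for the variable \eqref{z}, with lower order terms. For $\eps=0$ it is a wave equation. It suffices to prove the estimate for smooth solutions.

\emph{The case $s=0$.} Since $\hat w(\ell\xi)+\eps^2|\xi|^2\simeq\jb{\eps\xi}^2$, we have
\[
\|\jb{\eps D_x}\gamma n\|^2\leq C\big((n|W_tn)+\eps^2\|\nabla(\gamma n)\|^2\big)\leq C(n|Kn)+C\eps^2\|n\|^2 .
\]
So for small $\eps$,
\[
\mathcal E=(n|Kn)+(\chi|(A+1)\chi)\simeq\|Y\|_0^2 .
\]
In $d\mathcal E/dt$ the terms $\pm2\Re(Kn|A\chi)$ cancel. Apart from the source, what remains is
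\begin{multline*}
(n|(\p_tK)n)-2\Re(Kn|\nabla\cdot(vn))\\
+(\chi|(\p_tA)\chi)-2\Re((A+1)\chi|v\cdot\nabla\chi)-2\Re(\chi|Kn).
\end{multline*}
Because $v\cdot\nabla$ is anti-symmetric up to order zero, the first two terms are quadratic forms of operators in $\Psi^{0,2}$. The next two are forms of operators in $\Psi^{2,0}$. The last is bounded by $C\|\jb{\eps D_x}\chi\|\,\|\jb{\eps D_x}n\|$. Hence $|d\mathcal E/dt|\leq C\mathcal E+C\mathcal E^{1/2}\|F\|_0$, and Gronwall's lemma applies.

\emph{General $s$.} Let $E=\jb{D_x}^s$ and $E'=\rho E\rho^{-1}$. Then $\|(E'n,E\chi)\|_0\simeq\|Y\|_s$. The operator $\rho^{-1}A=-\Delta-\nabla\log\rho\cdot\nabla$ has constant leading coefficients. Therefore
\begin{align*}
E'A-AE&=\rho[E,\rho^{-1}A]\in\Psi^{s,0},\\
EK-KE'&=[E,K\rho]\rho^{-1}\in\Psi^{s-1,0}+\eps^2\Psi^{s,0}\subset\Psi^{s-1,1}.
\end{align*}
Also $[\D',E']$ and $[\D,E]$ belong to $\Psi^{s,0}$. So $(E'n,E\chi)$ solves the system with a source whose $\|\cdot\|_0$ norm is at most $C(\|Y\|_s+\|F\|_s)$. We conclude by the case $s=0$ and Gronwall's lemma.\qed

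\subsection{Proof of Proposition \ref{hartree}}\label{A2}
We follow the scheme of \cite{CR}.

\emph{Step 1: an approximate solution.} For $\sqrt\rho\,\e^{\i\theta/\eps}$, the Hartree equation is the system \eqref{euler} with the term
\begin{equation}\label{pert}
(W_t-\gamma^2)\rho-\frac{\eps^2}{2}\frac{\Delta\sqrt\rho}{\sqrt\rho}
\end{equation}
added to the second equation. This term and its differential are $O(\eps^2)$ as maps on $C^\infty(M)$. So the Euler solution has residual $O(\eps^2)$.

Suppose that an approximation equal to $(\rho,\theta)+O(\eps^2)$ has residual $O(\eps^{2j})$, $j\geq1$. We correct it by solving the linearization of \eqref{euler} at $(\rho,\theta)$, with zero data and with minus the residual as source. By Lemma \ref{energy} for $\eps=\ell=0$, the correction is $O(\eps^{2j})$. The new residual is then $O(\eps^{2j+2})$.

Two such steps give $(\rho^a,\theta^a)=(\rho,\theta)+O(\eps^2)$, equal to $(1,0)$ at $t=0$, with residual $O(\eps^6)$ in $C^\infty(M)$. Thus $\varphi^a=\sqrt{\rho^a}\e^{\i\theta^a/\eps}$ satisfies
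\[
\big(\i\eps\p_t+\tfrac{\eps^2}2\Delta-V-(W_t\rho^a)\big)\varphi^a=r\varphi^a,\qquad r=O(\eps^6)\hbox{ in }C^\infty(M).
\]

\emph{Step 2: the error.} The Hartree equation has a global smooth solution, since $w_t$ is smooth and the $L^2$ norm is conserved. Write $\varphi=\varphi^a(1+z)$. With $\D$ and $A$ built from $(\rho^a,\theta^a)$, we find $z(0)=0$ and
\begin{multline}\label{zeq}
\D z+\frac{\i\eps}{2\rho^a}Az+\frac{2\i}{\eps}W_t(\rho^a\Re z)\\
=\frac\i\eps\Big(r(1+z)-W_t(\rho^a|z|^2)-z\,W_t\big(\rho^a(2\Re z+|z|^2)\big)\Big).
\end{multline}
Substitute \eqref{z} in the left-hand side. Its real and imaginary parts are
\begin{equation}\label{reim}
\frac{\eps^{1/2}}{2\rho^a}\Big(\D'n-A\chi-\frac{\D'\rho^a}{\rho^a}\,n\Big),\qquad \eps^{-1/2}(\D\chi+Kn),
\end{equation}
and $\D'\rho^a=O(\eps^6)$. The operator $W_t$ is uniformly bounded on $L^\infty$ and on $H^s$. So as long as $\|z\|_\infty\leq1$, Lemma \ref{energy}, \eqref{znorm} and the Moser product estimate give
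\[
\|z(t)\|_{H^s}\leq C_s\eps^{-2}\int_0^t\Big(\eps^6+(\eps^6+\|z\|_\infty)\|z\|_{H^s}\Big)dt',\qquad s\geq0 .
\]
As long as $\|z\|_\infty\leq\eps^2$, this implies $\|z\|_{H^s}\leq C_s\eps^4$ for every $s$. Taking one $s>d/2$ and $\eps_0$ small, a continuity argument shows that these bounds hold on $[0,T]$.

Set $\rho_\eps=\rho^a|1+z|^2$ and $\theta_\eps=\theta^a+\eps\arg(1+z)$. These differ from $(\rho,\theta)$ by $O(\eps^2)$, with all space derivatives. The same follows for the time derivatives from \eqref{euler} and \eqref{pert}.

Finally, repeat the computation leading to \eqref{zeq} with $\varphi$ in place of $\varphi^a$. Then $r=0$ and $\D'\rho_\eps=0$. By \eqref{reim}, the linear part of the equation is exactly \eqref{sys}.\qed

\subsection{Proof of Proposition \ref{ground}}\label{A3}
Let $S=\sum_p\hat w(\ell p)$, so that $1\leq S\leq C\ell^{-d}$. Up to a constant, $H_N(0)$ equals
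\[
H'=H_{\rm kin}+I,\qquad I=\tfrac12\sum\nolimits_p'\hat w(\ell p)R_p^*R_p\geq0,\qquad R_p=N^{-1/2}\sum_j\e^{-\i p\cdot x_j}.
\]
Let $P_+$ be the projection on the non-zero modes. On $\cF_+^{\leq N}$ we have $H_{\rm kin}\geq\eps^2\cN$ and
\[
R_p=\sqrt{1-\cN/N}\,a_p+a_{-p}^*\sqrt{1-\cN/N}+N^{-1/2}d\Gamma(P_+\e^{-\i p\cdot x}P_+).
\]
Hence, for $\Phi\in\cF_+^{\leq N}$,
\begin{align*}
\|R_p\Phi\|+\|B_p\Phi\|&\leq C\|(\cN+1)^{1/2}\Phi\|,\\
\|(R_p-B_p)\Phi\|&\leq CN^{-1/2}\|(\cN+1)\Phi\| .
\end{align*}
It follows that
\begin{equation}\label{forms}
|(\Phi|(H'-H_B)\Phi)|\leq CSN^{-1/2}\|(\cN+1)\Phi\|^2 .
\end{equation}
Testing on the Fock vacuum shows that $E_B$ and the ground state energy $E'$ of $H'$ are at most $S/2$.

\emph{Moments.} We have $(\Phi_B|\cN\Phi_B)\leq S/(2\eps^2)$. This number is $\|\Theta_{\rm a}\|^2_{\rm HS}$ for the Bogoliubov transformation \eqref{bp}. So $\Phi_B$ is tame by \eqref{bogmom}.

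Write $\Psi=\Psi_N$, let $\Psi_q$ be its $q$-particle component in $\cF_+$, and set $g_q=(q+1)^j$. The block of $I$ between the sectors $q$ and $q'$ vanishes for $|q-q'|>2$, and has norm at most $CS(q+1)$. The eigenvalue equation gives
\[
(g_\cN\Psi|(H'-E')g_\cN\Psi)=-\frac12\sum_{q,q'}(g_q-g_{q'})^2(\Psi_q|I\Psi_{q'})\leq C_jS\|g_\cN\Psi\|^2 .
\]
Since $H'\geq\eps^2\cN$, we get
\[
(\Psi|(\cN+1)^{2j+1}\Psi)\leq C_jS\eps^{-2}(\Psi|(\cN+1)^{2j}\Psi).
\]
By H\"older's inequality, the left-hand side is at most $(C_jS\eps^{-2})^{2j+1}$. So $\Psi$ is tame.

\emph{Norm approximation.} Let $\Phi={\bf 1}(\cN\leq N)\Phi_B$. Then $\|\Phi_B-\Phi\|\leq C\ell^{-\mu}N^{-1}$, so $\|\Phi\|^2\geq\frac12$ under our assumption on $N$. As $H_{\rm kin}$ commutes with $\cN$,
\[
(\Phi|(H_B-E_B)\Phi)=-(\Phi|(H_B-H_{\rm kin})(\Phi_B-\Phi))=O(\ell^{-\mu}N^{-1}).
\]
By \eqref{forms} and the variational principle, $E'\leq E_B+C\ell^{-\mu}N^{-1/2}$. By \eqref{HB}, the spectral gap of $H_B$ is $\min_p\eps\omega_p\geq\eps^2$. Applying \eqref{forms} to $\Psi$, we obtain
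\[
\eps^2\big(1-|(\Phi_B|\Psi)|^2\big)\leq(\Psi|(H_B-E_B)\Psi)\leq C\ell^{-\mu}N^{-1/2},
\]
which is the required estimate.\qed

\end{document}
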